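# Stable chimera states in networks of phase oscillators: the case of two populations of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chimera state, part of a network of identical oscillators is synchronized while the rest drifts. For two groups of $N$ phase oscillators, the stability of such states has been derived for $N=2$ and $N=\infty$, and studied numerically in between. We prove that stable periodic chimeras exist for every $N\ge2$, on an open set of parameters that does not depend on $N$. For every $N\ge3$ we prove that chimeras are created in a saddle-node bifurcation and destabilized by a complex pair of multipliers. The saddle-node curve differs from its continuum counterpart: the coupling disparity needed for a chimera scales as $\beta^{N/(N-1)}$ rather than as $\beta$, where $\pi/2-\beta$ is the phase lag. We obtain the prefactor explicitly.

## I. Introduction

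Identical oscillators can split into a coherent group and an incoherent group [1,2]. Most of the theory of these chimera states concerns infinite networks, and it need not carry over to finite ones. On a finite ring, for example, chimeras can be long chaotic transients [3].

The simplest setting in which to examine this issue is the two-group network solved for $N=\infty$ by Abrams et al. [4]. Panaggio, Abrams, Ashwin and Laing [5] showed by a perturbation argument that it has a stable chimera for $N=2$. For $N=3$ and $4$, their numerical continuation found saddle-node and Hopf bifurcations like those of the continuum. Stability against desynchronization of the coherent group was checked by simulation.

Burylko, Martens and Bick [6] have since analyzed the four-oscillator network in much greater detail. Lee and Krischer [7] computed Lyapunov spectra for larger $N$ and observed that the drifting oscillators follow time-shifted copies of one motion. Engelbrecht and Mirollo [8] showed that the manifold on which the continuum theory is built does not attract. Existence and stability results for finite chimeras are available for other networks or coupling functions [9–11]. For the network of [4], we know of no proof of a stable chimera at any specified $N\ge3$.

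Here we give a proof for all $N$, with stability in the full phase space, and we determine how the onset of chimeras depends on $N$. As in [5], we start from the conservative case $\beta=0$. For $N\ge3$ we have no integral of motion that solves this case, so we use monotonicity and a shooting argument instead.

## II. Two groups of $N$ oscillators

Let $0<A<1$, $\mu=(1+A)/2$ and $\nu=(1-A)/2$, and let $\langle\cdot\rangle$ denote the average over $j=0,\dots,N-1$. The model is

$$
\begin{aligned}
\dot\theta_i&=\omega-\mu\langle\cos(\theta_i-\theta_j-\beta)\rangle-\nu\langle\cos(\theta_i-\phi_j-\beta)\rangle,\\
\dot\phi_i&=\omega-\mu\langle\cos(\phi_i-\phi_j-\beta)\rangle-\nu\langle\cos(\phi_i-\theta_j-\beta)\rangle .
\end{aligned}\tag{1}
$$

We work modulo a common rotation of all phases. A *periodic chimera* is a periodic orbit on which all $\phi_j$ equal one phase $\phi$, while the differences $\psi_j=\theta_j-\phi$ are distinct and wind around the circle.

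For $N>3$, constants of motion rule out isolated attracting orbits [12,13]. We therefore call a periodic chimera *stable* if every solution of (1) that starts near it stays near it and converges exponentially to a periodic chimera. An open set of initial conditions then gives chimeras of infinite lifetime.

### A. Dynamics and bifurcations for $N=\infty$ and $N=2$

In the continuum limit, stationary chimeras appear at a saddle-node curve $A=2\beta+O(\beta^2)$. They lose stability at a Hopf curve $A=2-\sqrt3+O(\beta^2)$ [4].

For $N=2$ we use the following result of [5]. If $0<A<(7-3\sqrt5)/2\approx0.146$ and $\beta>0$ is small enough, there is a periodic chimera that attracts exponentially within the plane $\phi_0=\phi_1$.

### B. Dynamics for finite $N$

Write $n=N-1$, $\delta=\pi/2N$, $\alpha_j=\pi j/N$, and

$$
z=\langle e^{i\psi_j}\rangle=C+iS,\qquad P=\frac{1-C}2,\qquad R=\frac{1+C}2,\qquad Q=\frac S2,\qquad k=R-AP .
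$$

When the second group is synchronized, $\dot\psi_j=F(\psi_j)$ with

$$
F(\psi)=\mu\cos\beta+\nu\,\mathrm{Re}(ze^{i\beta})-\mathrm{Re}\big[(\mu\bar z+\nu)e^{i(\psi-\beta)}\big].\tag{2}
$$

All the variables $y_j=\tan(\psi_j/2)$ then obey the same Riccati equation,

$$
\dot y=A(P\cos\beta+Q\sin\beta)-[(1+A)Q\cos\beta+k\sin\beta]\,y+(R\cos\beta-Q\sin\beta)\,y^2 .
$$

Their cross ratios are conserved, so for $N\ge3$ the motion takes place on three-dimensional leaves [12–14].

We use the leaf that contains the equally spaced configuration. We parametrize it by complex numbers $X=\rho e^{i\tau}$ and $Y=me^{i\sigma}$:

$$
y_j=\frac{Y_j}{X_j},\qquad X_j=-\rho\sin(\alpha_j+\tau),\qquad Y_j=m\cos(\alpha_j+\sigma).
$$

Set $b=m/\rho$, $\chi=\sigma-\tau\in(-\pi/2,\pi/2)$, $D=\rho m\cos\chi$ and $d_j^2=X_j^2+Y_j^2$. Then $R$, $Q$ and $P$ are the averages of $X_j^2/d_j^2$, $X_jY_j/d_j^2$ and $Y_j^2/d_j^2$. The Riccati equation follows from

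$$
\begin{aligned}
\dot X&=(Q\cos\beta+R\sin\beta-g)X+i(R\cos\beta-Q\sin\beta)Y,\\
\dot Y&=iA(P\cos\beta+Q\sin\beta)X-(AQ\cos\beta-AP\sin\beta+g)Y
\end{aligned}\tag{3}
$$

for any real $g$. The choice $g=[R^2+Q^2+A(P^2+Q^2)]\sin\beta$ conserves $\prod_j d_j$, and we normalize

$$
\prod_j d_j=2^{-n}.\tag{4}
$$

Adding $2\delta$ to both $\tau$ and $\sigma$ relabels the oscillators. Hence, with $\tau$ as time, $(b,\chi)$ obeys a $2\delta$-periodic planar system. Let $\Pi$ be its period map. A fixed point of $\Pi$ is a periodic chimera, since every $\psi_j$ advances by $2\pi$ in $N$ iterations.

The next result, proved in Appendix A, reduces stability in (1) to stability under $\Pi$.

**Proposition.** *Let $N\ge2$ and $0\le\beta<\pi$.*

*(i) On every periodic chimera, the $N-1$ Floquet exponents that split the synchronized group are at most $-(A/\mu)\sin\beta$.*

*(ii) For $N\ge3$, at a fixed point of $\Pi$,*

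$$
(\det D\Pi)^N=e^{\Delta\sin\beta},\qquad \Delta=\oint\big[\mu(1-|z|^2)-2\nu C\big]\,dt ,\tag{5}
$$

*where the integral is over a full period.*

*(iii) If $\beta>0$ and both eigenvalues of $D\Pi$ lie inside the unit circle, the chimera is stable. The $N=2$ chimera of Sec. II A is also stable.*

The sufficient condition for transverse stability in [5] was $A>(1-\sin\beta)/(1+\sin\beta)$. Part (i) removes this restriction.

## III. Dynamics for two groups of $N\ge3$ phase oscillators

### A. Stable chimeras and their Hopf bifurcation

**Theorem 1.**

*(a) For each $A\in(0,1/10]$ there is $\beta_0(A)>0$ such that (1) has a stable periodic chimera for all $0<\beta<\beta_0(A)$ and all $N\ge2$.*

*(b) For each $N\ge3$ there is $A_N^\dagger\in[1/5,1)$ with the following property. For all sufficiently small $\beta>0$, a branch of periodic chimeras extends over $1/10\le A\le A_N^\dagger$. It is stable at $A=1/10$ and loses stability inside this interval, where a non-real pair of eigenvalues of $D\Pi$ leaves the unit disc.*

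*Proof.* Fix $N\ge3$. Appendix B constructs, at $\beta=0$, a continuous branch of fixed points of $\Pi$ for $0<A\le A_N^\dagger$. Their eigenvalues are non-real and have modulus one. Moreover $\Delta<0$ for $A\le1/10$, and $\Delta>0$ at $A_N^\dagger$.

By the implicit function theorem, each compact part of the branch persists for small $\beta$, and the eigenvalues remain non-real. By (5), for $\beta>0$ they lie inside the unit circle where $\Delta<0$ and outside it where $\Delta>0$. The Proposition now gives (b). It also gives (a) with $\beta_0$ depending on $N$, including $N=2$.

Appendix C supplies one $\beta_0$ for all sufficiently large $N$. Taking the minimum with the finitely many remaining values proves (a). ∎

The set of parameters in (a) can be taken open, because $\beta_0(A)$ can be chosen locally constant in each of these arguments.

### B. The saddle-node bifurcation

For $|s|<\pi/2-\delta$, let $\ell_\pm=\cos(s\pm\delta)$ and define

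$$
f(s)=\int_0^1\Big[t(1-t)\prod_{j=1}^{N-2}L_j\Big]^{-1/N}dt,\qquad L_j=(1-t)\,\ell_-\sin\alpha_j+t\,\ell_+\sin\alpha_{j+1},
$$

$$
\kappa(s)=\frac{2\sin\delta\,(2\gamma)^{n/N}}{(\sin2\delta)^{2-3/N}}\,\frac{\sin s}{f(s)},\qquad \gamma=\frac{\mathrm B(1/2,\,N/2n)}{n\,N^{1/n}},\tag{6}
$$

where $\mathrm B$ is Euler's beta function.

**Theorem 2.** *Let $N\ge3$. The function $\kappa(s)$ has a unique maximum $\kappa_N$ on $(0,\pi/2-\delta)$, and $\kappa_N\to1/2$ as $N\to\infty$. For all sufficiently small $A>0$, the map $\Pi$ has a nondegenerate saddle-node bifurcation at*

$$
\beta_{\rm SN}(A)=\big(\kappa_N+o(1)\big)\,A^{1-1/N}\qquad(A\to0).\tag{7}
$$

*The branch that ends there consists of stable periodic chimeras for every $0<\beta<\beta_{\rm SN}(A)$.*

The proof is in Appendix D. The exponent arises as follows. For small $A$, the drifting oscillators wait near the synchronized group and go around the circle one at a time. During each excursion the waiting phases are of order $A$, while the travelling phase is of order one. Their geometric mean, of order $A^{1-1/N}$, sets the rate of motion between excursions. This rate competes with the attraction to synchrony, which is of order $\beta$.

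## IV. Discussion/conclusion

Stable chimeras in (1) are not restricted to very small or very large groups. A single choice of $(A,\beta)$ supports them for every $N\ge2$. The two local bifurcations found numerically in [5] for $N=3,4$ occur for every $N\ge3$.

The analogy with the continuum has a limit, however. Inverting (7) gives $A\sim(\beta/\kappa_N)^{N/(N-1)}$. The saddle-node curve is therefore tangent to the $\beta$ axis for each finite $N\geq3$, whereas its continuum slope is $2$. Near the origin, finite networks have stable chimeras at parameters where the continuum theory of [4] has no stationary chimera. Formally setting $N=2$ in (6) gives $\kappa(s)=(2/\pi)\sin s$, which has no interior maximum. This agrees with the absence of a saddle-node of chimeras for $N=2$ in [5].

Several questions remain. The bound $1/10$ is not sharp, and our $\beta_0$ is not explicit. We have not proved that the Hopf bifurcation is supercritical, nor treated the global bifurcation that ends the breathing chimeras. Our bifurcation curves refer to the equally spaced leaf and do not exclude other chimeras outside them.

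## Appendix A: Stability of the synchronized group

Since $F$ is a trigonometric polynomial of degree one,

$$
\frac{d}{dt}\log\Big|\sin\frac{\psi_i-\psi_j}2\Big|=\frac{F'(\psi_i)+F'(\psi_j)}2 .
$$

Summing over pairs shows that

$$
\lambda_1=\langle F'(\psi_j)\rangle=-\mu|z|^2\sin\beta+\nu\,\mathrm{Im}(ze^{-i\beta})
$$

has zero mean on a periodic chimera. Related identities underlie the Lyapunov function of [12].

Linearizing (1), each difference $\phi_i-\phi_j$ grows at the rate $\lambda_2=-\mu\sin\beta-\nu\,\mathrm{Im}(ze^{i\beta})$. Because $\mu^2-\nu^2=A$,

$$
\lambda_1+\lambda_2=-\frac{\sin\beta}{\mu}\big(|\mu z+\nu|^2+A\big).
$$

Averaging over a period proves (i).

Allowing for the dependence of $z$ on the phases, the divergence of the $N$-dimensional system (2) is

$$
N\lambda_1+\mu\sin\beta-\nu\,\mathrm{Im}(ze^{i\beta})=n\lambda_1+\big[\mu(1-|z|^2)-2\nu C\big]\sin\beta .
$$

The flow direction and the $N-3$ independent cross ratios contribute Floquet multipliers equal to one. The other two multipliers are the $N$th powers of the eigenvalues of $D\Pi$. Liouville's formula gives (ii).

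Under the hypothesis of (iii), the orbit continues to each nearby leaf. The Poincaré map of (1) thus has an $(N-3)$-dimensional manifold of fixed points. By (i), all eigenvalues normal to this manifold lie inside the unit circle. The strong stable manifolds of its points therefore foliate a neighborhood [15], which proves stability. For $N=2$, all nontrivial multipliers lie inside the unit circle by (i) and [5]. ∎

## Appendix B: Periodic chimeras for $\beta=0$

Let $N\ge3$ and $\beta=0$. In this appendix we also allow $A=1$. Equation (3) gives

$$
\dot\tau=Rb\cos\chi,\qquad \dot\sigma=\frac{AP}b\cos\chi,\qquad \frac{\dot b}b=\Big(\frac{AP}b+Rb\Big)\sin\chi-(1+A)Q,\qquad \dot D=\nu SD .\tag{B1}
$$

The system is reversible under $(t,\tau,\sigma)\mapsto(-t,-\tau,-\sigma)$. Together with relabeling, this shows that a solution running from $\tau=\sigma=0$ to $\tau=\sigma=\delta$ is half of a period of $\Pi$ and gives a fixed point.

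We start at $\tau=\sigma=0$ with $b=b_0\in(0,1/3]$. We follow the solution while it remains in the triangle $T=\{0\le\tau\le\sigma\le\delta\}$.

### 1. Monotonicity

Put $u=X+Y$, $v=X-Y$, and

$$
w=\frac{\bar v}{\bar u}=\frac{1-be^{-i\chi}}{1+be^{-i\chi}},\qquad r=|w|,\qquad \vartheta=\arg(uv),\qquad \zeta=r^Ne^{iN\vartheta}.
$$

From $X_j+iY_j=\frac i2(ue^{i\alpha_j}-\bar ve^{-i\alpha_j})$ we obtain

$$
d_j=\tfrac12|u|\,\big|1-re^{i(2\alpha_j+\vartheta)}\big| ,
$$

so (4) reads $|\bar u^N-v^N|=2$. Summing a geometric series over the roots of unity gives the formula of Pikovsky and Rosenblum [13]:

$$
z=w-\frac{1-r^2}{\bar w}\,\frac{\zeta}{1-\zeta}=\frac{w-w_1}{1-\bar ww_1},\qquad w_1=\frac{\zeta}{\bar w},\qquad |w_1|=r^n .\tag{B2}
$$

Suppose for now that $b<1$, so that $\mathrm{Re}\,w>0$. By (B2), $\mathrm{Re}(z/w)\ge(1-r^{N-2})/(1-r^N)>0$. Differentiating $uv=X^2-Y^2$ gives

$$
\dot\vartheta=\tfrac12(1-r^2)\,\mathrm{Re}\frac{\mu z+\nu}{w}>0 .
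$$

Also $\vartheta=2\tau+\arg(1-b^2e^{2i\chi})\le2\tau$. Hence $0\le\vartheta\le2\tau\le2\sigma\le\pi/N$.

Let $\Gamma=\langle e^{2i\alpha_j}/d_j^2\rangle$. Pairing $j$ with $N-j$ shows that $\mathrm{Im}\,\Gamma\le0$. The Fourier series of the Poisson kernel gives

$$
\mathrm{Im}(e^{i\vartheta}\Gamma)=\frac4{r|u|^2}\,\mathrm{Im}\frac\zeta{1-\zeta}\ge0 .
$$

Thus $-\vartheta\le\arg\Gamma\le0$ after the initial time, unless $\Gamma=0$.

At $\beta=0$, Eq. (3) can be written as $\dot X=D\langle X_je^{-i\alpha_j}/d_j^2\rangle$ and $\dot Y=iAD\langle Y_je^{-i\alpha_j}/d_j^2\rangle$. Therefore

$$
\frac{\dot\rho}\rho=-\frac D2\,\mathrm{Im}(e^{2i\tau}\Gamma)\le0,\qquad \frac{\dot m}m=\frac{AD}2\,\mathrm{Im}(e^{2i\sigma}\Gamma)\ge0,
$$

$$
\frac d{dt}(m\cos\sigma)=ADm\Big[\tfrac12\cos\sigma\,\mathrm{Im}\,\Gamma-\sin\sigma\,\big\langle d_j^{-2}\sin^2\alpha_j\big\rangle\Big]\le0 .
$$

In particular,

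$$
b\text{ and }m\text{ are nondecreasing},\qquad m\cos\sigma\text{ is nonincreasing}.\tag{B3}
$$

### 2. Bounds

We have $|u|^2+|v|^2=2\rho^2(1+b^2)$ and $|v|\le|u|\le\rho(1+b)$. By convexity,

$$
2\le|u|^N+|v|^N\le\rho^N\big[(1+b)^N+(1-b)^N\big].
$$

Initially, $2=\rho^N[(1+b_0)^N-(1-b_0)^N]$. Since $m\le m(0)/\cos\delta$,

$$
\frac{b}{[(1+b)^N+(1-b)^N]^{1/N}}\le\frac{b_0}{[(1+b_0)^N-(1-b_0)^N]^{1/N}\cos\delta}.
$$

The left side increases with $N$ and the right side decreases with $N$. The case $N=3$ of this inequality therefore holds for all $N$:

$$
\frac{b^3}{1+3b^2}\le\frac8{\sqrt{27}}\,\frac{b_0^2}{3+b_0^2}.\tag{B4}
$$

For $b_0\le1/3$ this gives $b^2<1/5$. By continuity, the assumption $b<1$ holds throughout.

At fixed $\tau$ and $\sigma$, $P$ increases with $b$, so we may bound it at $b=0.45$. There $\chi\le\pi/6$ implies $r<0.47$, and (B2) gives

$$
P\le\frac b{1+b}+\frac{(1-r^2)r^2}{2(1-r^3)}<0.311+0.097<\frac1{\sqrt6}.\tag{B5}
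$$

In particular $k\ge1-2P>0$.

The second form of (B2), with $|w_1|\le r^2$, gives

$$
\frac{1-|z|^2}{|1-z|^2}\ge\frac{1-r^2}{|1-w|^2}\,\frac{1-r^2}{1+r^2}=\frac{2\cos^2\chi}{1+b^2}\ge\frac54 .
$$

Since $1-|z|^2=4(RP-Q^2)$ and $1-|z|^2+|1-z|^2=4P$, it follows that

$$
RP-Q^2\ge\tfrac59P .\tag{B6}
$$

### 3. Shooting

Let $V$ be the variance of $\sin^2(\psi_j/2)$. Then $V=RP-\frac14\langle\sin^2\psi_j\rangle$, so $0<V\le RP$. Let $\Lambda=P/(Rb^2)$. By (B1) and direct differentiation,

$$
\frac{d\chi}{d\tau}=A\Lambda-1,\qquad \frac{\partial\log\Lambda}{\partial\log b}=-\frac{2V}{RP}<0 .
$$

On $\chi=0$ we have $w=r=(1-b)/(1+b)$ and $\vartheta=2\tau$. There (B2) shows that $Q<0$ and $\partial_\tau\Lambda<0$ for $0<\tau<\delta$, where the derivative is taken at fixed $b$ and $\chi$. Differentiating once more along a solution gives

$$
\chi''=-G+c_1\chi+c_2\chi' ,
$$

with primes denoting $d/d\tau$. The coefficients are continuous, and $G>0$ on $(0,\delta)$. By variation of constants, a double zero of $\chi$ in $[0,\delta]$ has $\chi<0$ at all nearby points of that interval. Consequently, a solution that stays in $T$ has only simple zeros of $\chi$, and these occur only at its endpoints.

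Say that $(A,b_0)$ has *type $-$* if $\chi$ becomes negative before $\sigma$ reaches $\delta$. Otherwise the solution stays in $T$ until $\sigma=\delta$. It then has *type $+$* if $\chi>0$ at that time, and *type $0$* if $\chi=0$. Types $\pm$ are open conditions, and type $0$ gives a fixed point of $\Pi$. We need three facts.

* **Small $b_0$ has type $+$.** By (B4), $b\le\bar b$, where $\bar b\to0$ as $b_0\to0$. The term $j=0$ in $P$ gives $d\sigma/d\tau\ge3A/[4N(\tau^2+\bar b^2)]$. Thus $\sigma\ge(3A/4N\bar b)\arctan(\tau/\bar b)>\tau$ for $0<\tau\le\delta$ when $\bar b$ is small.
* **$(A,1/3)$ has type $-$ for $A<1/5$.** Initially $r=1/2$ and $1/\Lambda=b(1-r^n)/(1+r^n)\ge1/5$.
* **$(1,1/3)$ has type $+$.** On $\chi=0$, Eq. (B2) gives $P/R\ge b(1-r^n)/(1+r^n)>b^2$, so $\chi'>0$ there.

Let $A_N^\dagger$ be the smallest $A$ for which $(A,1/3)$ is not of type $-$. Then $1/5\le A_N^\dagger<1$, and $(A_N^\dagger,1/3)$ has type $0$. For every smaller $A$, connectedness gives some $b_0\in(0,1/3)$ of type $0$.

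### 4. Multipliers

Consider a solution of type $0$ with $A<1$. Because $k>0$, each perturbation within the leaf can be written uniquely as $a_0+a_1\sin\psi_j+a_2\dot\psi_j$. Substitute this into the linearization of (2) and compare the coefficients of $1$, $\sin\psi_j$ and $\cos\psi_j$. Using

$$
\dot k=\mu\big[k(\langle\sin\psi_j\cos\psi_j\rangle-SC)-4\mu SV\big],
$$

we find

$$
\dot a_2=\Big(C+\frac{4\mu V}k\Big)a_1,\qquad \dot a_0=-\nu Sa_0-\frac{4AV}ka_1,\qquad \dot a_1=\nu a_0-\frac{\dot k}ka_1 .
$$

In the variables $x_1=Da_0$ and $x_2=ka_1$ this becomes

$$
\dot x_1=-p_1x_2,\qquad \dot x_2=p_2x_1,\qquad p_1=\frac{4AVD}{k^2}>0,\qquad p_2=\frac{\nu k}D>0 .\tag{B7}
$$

We apply a variant of Lyapunov's stability test for Hill's equation [16]. Let $K$ be the maximum of $4\nu V/(Pk^2)$ along the solution. By (B1) and $k\le R$,

$$
p_1\,dt\le\frac K\nu\,m^2\,d\sigma,\qquad p_2\,dt\le\frac{\nu\,d\tau}{m^2\cos^2\chi}.
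$$

For $t<t'$, (B3) gives $1\le m(t')/m(t)\le\cos\sigma(t)/\cos\sigma(t')$. In $T$ we also have $\chi\le\sigma$ and $\chi\le\delta-\tau$. Hence, over the half period,

$$
\begin{aligned}
\iint_{t<t'}p_2(t)p_1(t')\,dt\,dt'&\le K\int_0^\delta\!\!\int_0^\delta\frac{d\tau\,d\sigma}{\cos^2\sigma}=K\delta\tan\delta,\\
\iint_{t<t'}p_1(t)p_2(t')\,dt\,dt'&\le K\int_0^\delta\!\!\int_0^\delta\frac{d\sigma\,d\tau}{\cos^2(\delta-\tau)}=K\delta\tan\delta .
\end{aligned}\tag{B8}
$$

We now bound $K$. Where $P\le1/3$, the inequality $V\le RP$ gives

$$
\frac{4\nu V}{Pk^2}\le\frac{3(1-A)}{(1-A/2)^2}\le3 .
$$

Where $1/3<P<1/\sqrt6$, we use $k^2=[(1-2P)+(1-A)P]^2\ge4(1-A)P(1-2P)$ to obtain

$$
\frac{4\nu V}{Pk^2}\le\frac V{2P^2(1-2P)} .
$$

For $N\ge4$, this is less than $5$ because $V\le RP$. For $N=3$, three numbers in $[0,1]$ with sum $3P\in[1,2]$ have sum of squares at most $1+(3P-1)^2$. Thus $V\le\frac23-2PR$. The bound is then at most $3$, since

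$$
6P^2(1-2P)-\big(\tfrac23-2PR\big)=\tfrac23(3P-1)(1-6P^2)\ge0 .
$$

Therefore $K\delta\tan\delta\le\pi/\sqrt{12}<1$ for $N=3$, and $K\delta\tan\delta\le(5\pi/8)\tan(\pi/8)<1$ for $N\ge4$.

Let $M$ be the half-period matrix of (B7). For the solution starting at $(1,0)$, as long as $x_1>0$ we have $x_1\le1$ and $0<x_2\le\int p_2\,dt$. By (B8), $x_1\ge1-K\delta\tan\delta>0$ throughout. The same argument applies to the solution starting at $(0,1)$. Thus

$$
M_{11},\ M_{22},\ M_{21}>0>M_{12},\qquad\det M=1 .
$$

In particular $0<M_{11}M_{22}<1$. Reversibility makes $p_1$ and $p_2$ even about both endpoints, so

$$
\mathrm{tr}\,D\Pi=2(M_{11}M_{22}+M_{12}M_{21})=4M_{11}M_{22}-2\in(-2,2).
$$

The eigenvalues are non-real and have modulus one.

Increasing $b_0$ corresponds to $a_0=0$, $a_1>0$ initially, and hence to $a_0<0$ at the end. At $\chi=0$, the component $a_1$ changes only $b$, while $a_0$ changes $(\tau,\sigma)$ by $(a_0b/2,\,a_0/2b)$. The resulting change of $\chi$ on the section $\sigma=\delta$ is $a_0bk/(2AP)<0$.

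Every type-$0$ value of $b_0$ therefore has type $+$ immediately to its left and type $-$ immediately to its right. It follows that this value is unique for each $A\le A_N^\dagger$. By the implicit function theorem it depends continuously on $A$.

### 5. The sign of $\Delta$

At $\beta=0$, Eq. (2) gives $\langle\dot\psi_j\rangle=\mu(1-|z|^2)$. The mean phase advances by $2\delta$ over the half period. With all time integrals taken over that half period,

$$
\frac\Delta{2N}=2\delta-(1-A)\int(R-P)\,dt,\qquad \int(RP-Q^2)\,dt=\frac\delta{1+A},
$$

$$
\int R\,dt=\int_0^\delta\frac{d\tau}{b\cos\chi},\qquad A\int P\,dt=\int_0^\delta\frac{b\,d\sigma}{\cos\chi}.
$$

Suppose $A\le1/10$. By (B6), $\int P\,dt\le1.8\,\delta/(1+A)$. Since $b\ge b_0$, the last identity gives $b_0\le1.8A/(1+A)\le9/55$. Then (B4) gives $b<1/3.9$. Hence

$$
\frac{1-A}\delta\int(R-P)\,dt\ge(1-A)\Big(3.9-\frac{1.8}{1+A}\Big)>2 .
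$$

The last inequality holds at $A=0$ and $A=1/10$, and between them by concavity. Thus $\Delta<0$.

At $A=A_N^\dagger$ we have $b\ge1/3$ and $\cos\chi\ge\sqrt3/2$, so

$$
\frac{1-A}\delta\int(R-P)\,dt\le(1-A)\Big(2\sqrt3-\frac1{3A}\Big)\le2\sqrt3+\frac13-2\Big(\frac2{\sqrt3}\Big)^{1/2}<2 .
$$

Thus $\Delta>0$. ∎

## Appendix C: Uniformity for large $N$

Fix $A<2-\sqrt3$. By (B2), $z-w$ and its derivatives tend to zero as $N\to\infty$, uniformly in $\tau$, near $(b,\chi)=(A,0)$. The planar system therefore converges in $C^1$ to the autonomous vector field $W$ obtained by setting $z=w$. Its period is $2\delta\to0$, so

$$
\frac{\Pi-\mathrm{id}}{2\delta}\to W\quad\text{in }C^1,
$$

uniformly for small $\beta$.

For $z=w$,

$$
\frac PR=\frac{b(b+\cos\chi)}{1+b\cos\chi},\qquad \frac QR=\frac{b\sin\chi}{1+b\cos\chi}.
$$

At $\beta=0$, Eq. (B1) shows that $W$ vanishes at $(A,0)$. With $l=\log(b/A)$, its linearization there is $l'=\chi$, $\chi'=-l$, with eigenvalues $\pm i$.

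Hence there are $N_0$ and $\beta_1>0$ such that, for all $N\ge N_0$ and $0\le\beta<\beta_1$, the map $\Pi$ has a nearby fixed point with non-real eigenvalues. Along this orbit $z$ is close to $\nu/\mu$. The integrand in (5) is then close to $\mu-3\nu^2/\mu$, which is negative because $A<2-\sqrt3$. After increasing $N_0$ and decreasing $\beta_1$ if necessary, the Proposition gives stability for all $N\ge N_0$ and $0<\beta<\beta_1$. ∎

## Appendix D: Saddle-node bifurcation curve for $N\ge3$

### 1. The limiting map

Fix $N$, and put $\varepsilon=A^{n/N}$, $\beta=\kappa\varepsilon$ and $Y=\varepsilon U$. Equation (3) becomes

$$
\frac{dU}{d\tau}=\frac{i(A/\varepsilon^2)\rho^2(P+Q\tan\beta)e^{i\tau}-\big[\kappa(R^2+Q^2)+O(A^{1/N})\big]\rho U}{(R-Q\tan\beta)\,\mathrm{Re}(Ue^{-i\tau})},\tag{D1}
$$

where (4) determines $\rho$ as a function of $\tau$ and $U$.

Restrict $(\tau,U,\kappa)$ to a compact set on which $|\tau|\le\delta$, $\mathrm{Re}\,U>0$ and $\mathrm{Re}(Ue^{-i\tau})>0$. We write $\asymp$ for equality up to factors bounded above and below. For small $A$ we have $d_j\asymp\rho$ when $j\ne0$, and $d_0\asymp\rho|\tau|+\varepsilon$. Thus (4) gives

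$$
\rho\asymp(|\tau|+A)^{-1/N},\qquad P=O(\varepsilon^2\rho^{2n}),\qquad Q=O(\varepsilon\rho^n),\qquad R\ge\tfrac12 .
$$

The two terms of (D1) are consequently bounded by constant multiples of

$$
\frac{A}{(|\tau|+A)^2}\qquad\text{and}\qquad|\tau|^{-1/N},\tag{D2}
$$

respectively. The integrals of these functions are bounded independently of $A$.

Each $\log d_j$ has bounded derivatives of every positive order in $(\log\rho,U)$, and $\partial\langle\log d_j\rangle/\partial\log\rho=R\ge1/2$. Hence $\log\rho$ has bounded derivatives in $U$. The bounds (D2) therefore also hold for derivatives of any fixed order in $(U,\kappa)$. By Gronwall's inequality, the flow map from $\tau=-\delta$ to $\tau=\delta$ has derivatives of each order bounded uniformly in $A$.

To find its limit, split the interval at $|\tau|=LA$, with $L$ large.

*Outside this layer*, the first term of (D1) has integral $O(1/L)$. For $\tau\ne0$ we have $R\to1$, $Q\to0$ and $\rho\to|\sin N\tau|^{-1/N}$. By dominated convergence, the second term gives the limiting equation

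$$
\frac{d\sigma}{d\tau}=0,\qquad\frac{d|U|}{d\tau}=-\frac{\kappa\,|\sin N\tau|^{-1/N}}{\cos(\sigma-\tau)} .\tag{D3}
$$

*Inside the layer*, the second term has integral $o(1)$. Put $\tau=A\hat\tau$, $\rho=A^{-1/N}\hat\rho$, $a=\mathrm{Re}\,U$ and $x=\hat\rho\hat\tau/a$. In the limit,

$$
\frac{dU}{d\hat\tau}=\frac{i\hat\rho^2P}{Ra},\qquad P=\frac1{N(1+x^2)},\qquad N\hat\rho^{\,n}a\sqrt{1+x^2}=1 .
$$

Thus $a$ is constant, and $d\hat\tau=(Na/n\hat\rho)R\,dx$. It follows that

$$
dU=\frac in\,(Na)^{-1/n}(1+x^2)^{-1-1/(2n)}\,dx .
$$

Integrating over all $x$ gives the jump

$$
U\mapsto U+i\gamma a^{-1/n}.\tag{D4}
$$

Let $A\to0$ and then $L\to\infty$. Gronwall's inequality gives uniform convergence to the map composed of (D3) and (D4), near any limiting trajectory that lies in the region specified above. The derivative bounds upgrade this to convergence in $C^3$, including the dependence on $\kappa$.

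Just after a jump, write $U=(a/\ell_+)e^{i(s+\delta)}$. Follow (D3) for a time $2\delta$, relabel, and apply (D4). The limit of $\Pi$ is then smoothly conjugate to the map $(a,s)\mapsto(\tilde a,\tilde s)$ given by

$$
\tilde a=\ell_-\Big(\frac a{\ell_+}-\kappa J(s)\Big),\qquad \tan(\tilde s+\delta)=\tan(s-\delta)+\gamma\tilde a^{-N/n},\tag{D5}
$$

$$
J(s)=\int_0^{2\delta}\frac{(\sin N\tau)^{-1/N}}{\cos(s+\delta-\tau)}\,d\tau .
$$

### 2. Fixed points

The fixed points of (D5) form the curve

$$
a^{N/n}=\frac{\gamma\ell_+\ell_-}{\sin2\delta},\qquad \kappa=\frac{2a\sin\delta\sin s}{\ell_+\ell_-J(s)},\qquad |s|<\frac\pi2-\delta .\tag{D6}
$$

Their trajectories lie in the region used above.

In $J$, substitute $\tau=\arg[(1-t)/\ell_++te^{2i\delta}/\ell_-]$ and use $\sin N\tau=2^n\prod_j\sin(\tau+\alpha_j)$. This gives

$$
J=2^{-n/N}(\sin2\delta)^{1-2/N}(\ell_+\ell_-)^{-1/N}f(s).\tag{D7}
$$

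Thus $\kappa$ in (D6) is the function $\kappa(s)$ of (6).

Each $L_j$ is a positive sinusoid in $s$, and so is log-concave. By Hölder's inequality, $f$ is log-convex. It is also even, so $f'\ge0$ for $s\ge0$. In particular,

$$
(\log\kappa)''\le-\frac1{\sin^2s}<0\qquad(s>0).
$$

As $s\uparrow\pi/2-\delta$, we have $\ell_+\to0$ and $L_j\to(1-t)\sin2\delta\sin\alpha_j$. The function $f$ stays bounded, because $(1-t)^{-n/N}$ is integrable. Near this endpoint each $-\partial_sL_j$ is bounded below by a positive constant. The integrand of $f'$ therefore tends to at least a positive multiple of $(1-t)^{-1-n/N}$, and Fatou's lemma gives $f'\to\infty$. Hence $\kappa$ has exactly one critical point $s_N$ in $(0,\pi/2-\delta)$, and it is a nondegenerate maximum.

As $N\to\infty$, we have $\gamma\sim\pi/N$ and $J\sim2\delta/\cos s$. Then (D6) gives $\kappa(s)\to\sin s\cos s$ locally uniformly on $(0,\pi/2)$. Log-concavity implies $\kappa_N\to1/2$.

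### 3. Stability

Let $q=\ell_+/\ell_-$. At a fixed point, the linearization of (D5) is

$$
d\tilde a=\frac{da}q+aE\,ds,\qquad d\tilde s=q^2ds-\frac Nn\,q\sin2\delta\,\frac{d\tilde a}a,
$$

$$
E=\frac{\tan(s+\delta)}q-\tan(s-\delta)-\frac{1-q}q\,\frac{J'}J .
$$

Use (D7) together with $\sin2\delta\tan(s+\delta)=1/q-\cos2\delta$ and $\sin2\delta\tan(s-\delta)=\cos2\delta-q$. The determinant and trace then satisfy

$$
\det=q,\qquad \mathrm{tr}=\frac{(1+q)(N\cos2\delta-1)}n+\frac Nn(1-q)\sin2\delta\,\frac{f'}f ,
$$

$$
1-\mathrm{tr}+\det=\frac Nn(1-q)\sin2\delta\,\frac{\kappa'}\kappa .
$$

For $s>0$ we have $0<q<1$. Also $\mathrm{tr}>0$, since $N\cos2\delta>1$. The fixed point is therefore a sink for $0<s<s_N$ and a saddle for $s>s_N$. At $s_N$ its eigenvalues are $1$ and $q$. At $s=0$ the determinant is $1$ and the trace is $2(N\cos2\delta-1)/n\in(0,2)$, so the eigenvalues are non-real.

The derivative of $(\tilde a-a,\tilde s-s)$ with respect to $(a,\kappa)$ is invertible along the curve (D6). For small $A$, the fixed points of $\Pi$ thus form a curve that is $C^2$-close to (D6) over a neighborhood of $[0,s_N]$. On this curve, $\kappa$ has a unique nondegenerate maximum $\kappa_N+o(1)$. This is a nondegenerate saddle-node bifurcation, and it gives (7).

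The fixed points leading up to it remain sinks. Away from $\kappa=0$ this follows from the strict inequalities above and the nondegeneracy of the saddle-node. At $\kappa=0$, the determinant is exactly $1$ by (5). Its derivative along the curve is negative near that point, because $q'(0)<0$, and the eigenvalues there are non-real. Both eigenvalues therefore lie inside the unit circle for all $0<\beta<\beta_{\rm SN}(A)$. The Proposition completes the proof of Theorem 2. ∎
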